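\documentclass[preprint,12pt,nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\begin{frontmatter}
\title{A short proof of nonradial stability for the exterior vector Burgers
equation with positive far field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the viscous vector Burgers equation in the exterior of a ball in
$\R^n$, $n\ge2$, and its radial steady state with positive far-field value.
Q.~Zhao recently showed that this state attracts all perturbations that are
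small in $L^\infty$ and vanish on the boundary and at infinity, with rate
$t^{-1/4}$ when the perturbation has compact support. We give a short,
deterministic proof of this theorem. Near the ball we use one weighted energy
estimate, whose spectral gap is computed explicitly. Away from the ball we
apply the maximum principle twice: to the product of the perturbation with the
Galilean field $(1+t)u-x$, and to the modulus of the perturbation minus a
logistic front. The same argument gives a linear Lyapunov bound and the rate
$t^{-\alpha}$ for every $\alpha<1/2$.
\end{abstract}
\end{frontmatter}

\section{Introduction and main result}\label{sec:intro}

\subsection{Background and earlier work}
Fix $n\ge2$ and $\mu,r_0>0$. On $\Omega=\{x\in\R^n:|x|>r_0\}$ we consider
vector fields $u(t,x)\in\R^n$ satisfying
\[
 u_t+(u\cdot\nabla)u=\mu\Delta u .
\]
Throughout, $r=|x|$ and $\omega=x/r$. For potential flows this equation of
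Burgers~\cite{Burgers} is linearized by the substitution of Hopf~\cite{Hopf}
and Cole~\cite{Cole}. General flows admit no such substitution, but they still
obey a maximum principle, which is enough for global existence; see, for
instance,~\cite{Unterberger}.

Stationary waves of the exterior problem, and their stability within the
radial class, are the subject of
\cite{Hashimoto2014,HashimotoMatsumura,YangZhaoZhao,ZhaoZhao}. Nonradial
perturbations were treated by Hashimoto~\cite{Hashimoto2020} for small waves
with zero far field in dimensions $n\ge3$, and by Zhao for a
negative~\cite{ZhaoNeg} and for a positive~\cite{ZhaoPos} far field. The
positive case has a particular difficulty. The flow carries disturbances out
to infinity, where the natural energy weight is exponentially small, so decay
of the energy does not give uniform decay.

The work closest to ours is~\cite{ZhaoPos}, whose main theorem we reprove.
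There the energy is shown to be coercive by a compactness argument, after zero
modes have been excluded with spherical harmonics. The tangential part of the
perturbation is estimated along stopped stochastic characteristics. Uniform
second-derivative bounds then control the forcing in the equation for the
radial part, and that part is compared, on a moving annulus and over
successive time windows, with solutions of the one-dimensional Burgers
equation. None of these steps is needed below.

\subsection{The stationary state with positive far field}
Let $b>0$, $\nu=(n-2)/2$ and $\kappa=b/(2\mu)$, and let $K_\nu$ be the
modified Bessel function of the second kind. The steady state under study is
\begin{equation}\label{eq:w}
 w(x)=\phi(r)\,\omega,\qquad
 \phi(r)=b\,\frac{K_{\nu+1}(\kappa r)}{K_\nu(\kappa r)} .
\end{equation}
We impose on $u$ the boundary and far-field values of $w$:
\begin{equation}\label{eq:pde}
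 \begin{cases}
 u_t+(u\cdot\nabla)u=\mu\Delta u,& t>0,\ x\in\Omega,\\
 u=\phi(r_0)\,\omega,& t\ge0,\ r=r_0,\\
 u-b\,\omega\to0,& r\to\infty,\text{ uniformly in }\omega,\\
 u(0,\cdot)=u_0 .
 \end{cases}
\end{equation}
The perturbation $v=u-w$ then has zero boundary values and solves
\begin{equation}\label{eq:pert}
 v_t-\mu\Delta v=-G(v),\qquad G(v)=((w+v)\cdot\nabla)v+(\nabla w)v .
\end{equation}

\subsection{Main result}
Let $X_0$ be the space of continuous vector fields on $\overline\Omega$ that
vanish on $\partial\Omega$ and tend to zero at infinity, with the supremum
norm. We call $u=w+v$ a \emph{mild solution} on $[t_0,t_0+T]$ if
\[
 v\in C([t_0,t_0+T];X_0),\qquad
 \sup_{0<t\le T}\sqrt t\,\norm{\nabla v(t_0+t)}_\infty<\infty,
\]
and $v$ satisfies Duhamel's formula for \eqref{eq:pert} with the Dirichlet
heat semigroup. A global mild solution is a mild solution on each of a
sequence of consecutive intervals covering $[0,\infty)$.

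\begin{theorem}[Nonradial asymptotic stability]\label{thm:main}
For all $n\ge2$ and $b,\mu,r_0>0$ there are $\varepsilon_*,C>0$, depending
only on these parameters, such that the following holds whenever
$v_0=u_0-w\in X_0$ and $\norm{v_0}_\infty<\varepsilon_*$.
\begin{enumerate}
\item[\rm(i)] Problem \eqref{eq:pde} has exactly one global mild solution. It
is classical for $t>0$, and
$\sup_{t\ge0}\norm{u(t)-w}_\infty\le C\norm{v_0}_\infty$.
\item[\rm(ii)] $\norm{u(t)-w}_\infty\to0$ as $t\to\infty$.
\item[\rm(iii)] If $v_0=0$ for $r\ge R_1$, then for each $\alpha\in(0,1/2)$
\[
 \norm{u(t)-w}_\infty\le C_\alpha(1+R_1)(1+t)^{-\alpha},\qquad t\ge0,
\]
where $C_\alpha$ depends only on $\alpha,n,b,\mu,r_0$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the known statement]
Taking $\alpha=1/4$ gives \cite[Theorem~1.1]{ZhaoPos} in full. As there,
$br_0/\mu$ is arbitrary, and $v_0$ need not be symmetric, irrotational,
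integrable or differentiable. The bound in~(i) improves the Lyapunov estimate
$C\norm{v_0}_\infty^{2/(n+2)}$ of that paper. We make no claim about the
endpoint $\alpha=1/2$.
\end{remark}

\subsection{Notation}
Replacing $u$ by $b^{-1}u(\mu t/b^2,\mu x/b)$ and $r_0$ by $br_0/\mu$, we
assume from now on that
\[
 b=\mu=1 .
\]
We write $\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. Matrices carry the
Frobenius norm and the corresponding inner product, denoted by a colon. We set
\[
 \tau=1+t,\qquad y=r-\tau,\qquad a=v\cdot\omega,\qquad
 \LL=\partial_t+u\cdot\nabla-\Delta ,
\]
where $\LL$ acts on vectors componentwise. Thus $\LL u=0$ and
$\LL v=-(\nabla w)v$. The letter $C$ stands for positive constants that depend
only on $n$ and $r_0$ and, from Section~\ref{sec:far} on, on $\alpha$. Numbered
constants keep their values.

\subsection{Ideas of the proof and outline}
Section~\ref{sec:prelim} contains standard preliminaries.
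Section~\ref{sec:energy} proves that $v$ stays small, and that it decays
exponentially in a region $r\le c\tau$. From~\cite{ZhaoPos} we borrow the
Bessel weight, the divergence--curl identity, which is that of the Witten
Laplacian~\cite{Witten}, and the interpolation between $L^2$ and Lipschitz
bounds; all are proved again here. The new point is to use the identity with a
shifted vector field, as one does in proofs of Hardy's inequality. This
produces the spectral gap at once.

Section~\ref{sec:far} treats the rest of the domain. It is guided by the
N-wave of one-dimensional theory~\cite{Hopf,Lax}, which consists of a
rarefaction fan between two shocks. Galilean invariance gives
$\LL(\tau u-x)=0$, and a computation of Bernstein type for
$v\cdot(\tau u-x)$ yields the fan bound $|v|\le|y|/\tau$, up to a small error,
for all components of $v$ together. For the shocks we compare $|v|$ with the
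classical logistic Burgers profile, in the spirit of Il'in and
Oleinik~\cite{IlinOleinik}. A front of height $2k$ at $|y|=Y$ advances with
speed $k$, while the fan bound limits its height to $Y/\tau$. This suggests
$Y'\approx Y/(2\tau)$ and explains the exponents $\alpha<1/2$.
Section~\ref{sec:proof} deduces the theorem.

\section{The steady state and global solvability}\label{sec:prelim}

Put $s(r)=r^{-\nu}K_\nu(r/2)$.

\begin{lemma}[Bounds for the profile]\label{lem:steady}
The field $w=-2\nabla\log s$ is a stationary solution, and
\begin{equation}\label{eq:riccati}
 \Delta s=\frac s4,\qquad
 \phi'+\frac{n-1}r\phi=\frac{\phi^2-1}2,\qquad
 \phi\ge1+\frac{n-2}r .
\end{equation}
Moreover $s,|\nabla s|\in L^2(\Omega)$, $s\ge C^{-1}e^{-r}$, and for some
$C_0>0$
\begin{equation}\label{eq:bounds}
 |\phi-1|+|\nabla w|\le\frac Cr,\qquad |\phi'|\le\frac{C_0}{r^2},\qquad
 \nabla w\ge-\frac{C_0}{r^2}\,I .
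\end{equation}
\end{lemma}

\begin{proof}
The Bessel formulas used here are in \cite[Chapter~10]{DLMF}. Bessel's equation
gives $\Delta s=s/4$, and $(z^{-\nu}K_\nu)'=-z^{-\nu}K_{\nu+1}$ gives
$w=-2\nabla\log s$. Hence $\dv w=(|w|^2-1)/2$. This is the equation for $\phi$
in \eqref{eq:riccati}, and its gradient is $\Delta w=(w\cdot\nabla)w$. From
$K_\nu(z)=\int_0^\infty e^{-z\cosh\zeta}\cosh(\nu\zeta)\dd\zeta$ we see that
$-K_\nu'\ge K_\nu$, so
\[
 \phi=\frac{n-2}r-\frac{K_\nu'(r/2)}{K_\nu(r/2)}\ge\frac{n-2}r+1 .
\]
The expansion
$K_\nu(z)=\sqrt{\pi/(2z)}\,e^{-z}\bigl(1+\frac{4\nu^2-1}{8z}+O(z^{-2})\bigr)$
gives the assertions about $s$, and also $\phi=1+(n-1)/r+O(r^{-2})$. Inserting
this in \eqref{eq:riccati} yields $\phi'=O(r^{-2})$. Finally, $\nabla w$ is
symmetric, with eigenvalue $\phi'$ along $\omega$ and $\phi/r>0$ on
$\omega^\perp$.
\end{proof}

\begin{lemma}[Maximum principle]\label{lem:max}
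Let $g$ be continuous on $[0,T]\times\overline\Omega$. Suppose that the set
$\{g>0\}$ is bounded and contained in $(0,T]\times\Omega$, and that on this set
$g$ is $C^{1,2}$ and $\LL g\le Mg$, with a constant $M\ge0$. Then $g\le0$.
\end{lemma}

\begin{proof}
Otherwise $e^{-(M+1)t}g$ attains a positive maximum. At that point
$\nabla g=0$, $\Delta g\le0$ and $g_t\ge(M+1)g$, so $\LL g>Mg$.
\end{proof}

Since the Euclidean norm is convex, a classical solution satisfies
\begin{equation}\label{eq:kato}
 \LL|v|\le\frac v{|v|}\cdot\LL v\le\frac{C_0}{r^2}|v|
 \qquad\text{wherever }v\ne0 .
\end{equation}

We shall quote the following properties of the Dirichlet heat semigroup $S(t)$
of $\Omega$; see \cite{Stewart}, \cite[Section~3.1.5]{Lunardi}
and~\cite{FurutoIwabuchi}. It is strongly continuous on $X_0$. For bounded $f$
and $t>0$, the function $S(t)f$ is smooth on $\overline\Omega$, vanishes on
$\partial\Omega$, and is dominated by the whole-space heat evolution of $|f|$.
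Also
\begin{equation}\label{eq:heat}
 \norm{S(t)f}_\infty+\sqrt t\,\norm{\nabla S(t)f}_\infty\le C\norm f_\infty,
 \qquad 0<t\le1 .
\end{equation}
If $f$ tends to zero at infinity, then domination and interior derivative
estimates show that $S(t)f$ belongs to
\[
 X_1=\{f\in X_0\cap C^1(\overline\Omega):\nabla f\to0\text{ at infinity}\}.
\]
By the semigroup law it is continuous in $t>0$ for the $C^1$ norm.

\begin{lemma}[Global mild solutions]\label{lem:global}
Every $v_0\in X_0$ gives rise to a unique global mild solution, which is
classical for $t>0$ and satisfies
\begin{equation}\label{eq:growth}
 \norm{v(t)}_\infty\le\norm{v_0}_\infty
 +C_0\int_0^t\norm{r^{-2}v(t')}_\infty\dd t' .
\end{equation}
Put $N(t)=\sup_{0\le t'\le t}\norm{v(t')}_\infty$. There is $C_1\ge1$ such that
\begin{equation}\label{eq:grad}
 \norm{\nabla v(t)}_\infty\le C_1(1+t^{-1/2})N(t)
 \qquad\text{if }t>0\text{ and }N(t)\le1 .
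\end{equation}
\end{lemma}

\begin{proof}
For $T\le1$ let
$[v]=\sup_{0<t\le T}(\norm{v(t)}_\infty+\sqrt t\,\norm{\nabla v(t)}_\infty)$.
On the Banach space of $v\in C([0,T];X_0)\cap C((0,T];X_1)$ with $[v]<\infty$,
define
\[
 \Phi(v)(t)=S(t)v_0-\int_0^tS(t-t')G(v(t'))\dd t' .
\]
We have
$\norm{G(v(t))-G(\tilde v(t))}_\infty
\le C(1+[v]+[\tilde v])\,t^{-1/2}[v-\tilde v]$. By \eqref{eq:heat} and
$\int_0^t(t-t')^{-1/2}t'^{-1/2}\dd t'=\pi$, the map $\Phi$ preserves the space,
and
\[
 [\Phi(0)]\le C\norm{v_0}_\infty,\qquad
 [\Phi(v)-\Phi(\tilde v)]\le C(1+[v]+[\tilde v])\sqrt T\,[v-\tilde v].
\]
The contraction principle gives a solution with $[v]\le C\norm{v_0}_\infty$, for
a time $T$ that depends only on an upper bound for $\norm{v_0}_\infty$. The
second inequality holds for any two mild solutions; applied on consecutive
short intervals, it proves uniqueness. If $T_1$ is the existence time for data
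of norm at most $1$, restarting at time $\max\{0,t-T_1\}$ gives
\eqref{eq:grad}.

The forcing $G(v)$ is locally bounded for $t>0$. Local $W^{2,1}_p$ estimates
for the Dirichlet heat equation therefore make $v$ and $\nabla v$, and hence
$G(v)$, locally H\"older continuous up to $\partial\Omega$. By Schauder theory
$v$ is classical (see \cite[Chapter~IV]{LSU} for both estimates).

If $v_0=0$, then $v=0$. Otherwise let $g$ be $|v|$ minus the right side of
\eqref{eq:growth}. Where $g>0$ we have $|v|>\norm{v_0}_\infty$, and
$\LL g\le0$ by \eqref{eq:kato}. So Lemma~\ref{lem:max} proves
\eqref{eq:growth} for as long as the solution exists. Gronwall's inequality
gives $\norm{v(t)}_\infty\le e^{Ct}\norm{v_0}_\infty$, and the solution is
global.
\end{proof}

\section{A shifted divergence--curl identity and uniform smallness}
\label{sec:energy}

By Lemma~\ref{lem:steady},
$\Delta(sv)=s(\Delta v-(w\cdot\nabla)v)+sv/4$. Hence $p=sv$ solves
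\begin{equation}\label{eq:p}
 p_t-\Delta p+\tfrac14p+(\nabla w)p=-(p\cdot\nabla)v .
\end{equation}
The quadratic form of the operator on the left is
\[
 \QQ[p]=\int_\Omega\bigl(|\nabla p|^2+\tfrac14|p|^2
 +p\cdot(\nabla w)p\bigr)\dd x .
\]

\begin{lemma}[An explicit gap]\label{lem:gap}
Let $\lambda=r_0/(4r_0+8)$. Then $\QQ[p]\ge\lambda\norm p_2^2$ for all
$p\in H_0^1(\Omega;\R^n)$.
\end{lemma}

\begin{proof}
By density we may take $p$ smooth with compact support. For any smooth vector
field $F$,
\begin{multline}\label{eq:squares}
 \int_\Omega\Bigl((\dv p+F\cdot p)^2
 +\sum_{i<j}(\partial_ip_j-\partial_jp_i-F_ip_j+F_jp_i)^2\Bigr)\dd x\\
 =\int_\Omega\bigl(|\nabla p|^2+(\dv F+|F|^2)|p|^2
 -2p\cdot(\nabla F)p\bigr)\dd x .
\end{multline}
To see this, expand the left side. The terms without $F$ integrate to
$\norm{\nabla p}_2^2$, and those quadratic in $F$ add up to $|F|^2|p|^2$. The
remaining ones are $2\sum_{i,j}F_i\partial_j(p_ip_j)-F\cdot\nabla|p|^2$, which
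we integrate by parts.

We choose
\[
 F=-\tfrac12(\phi-\theta)\,\omega,\qquad \theta(r)=\frac r{r+2}.
\]
Since $\theta/r\ge\theta'$, we have
$-2\nabla F=\nabla w-\nabla(\theta\omega)\le\nabla w-\theta'I$. By
\eqref{eq:riccati},
\[
 \dv F+|F|^2=\frac14+\frac{\theta'}2+\frac{(n-1)\theta}{2r}
 -\frac{\phi\theta}2+\frac{\theta^2}4 .
\]
The left side of \eqref{eq:squares} is nonnegative, so
$\QQ[p]\ge\int_\Omega V|p|^2\dd x$ with
\[
 V=\frac\theta2\Bigl(\phi-\frac{n-1}r+\frac{\theta'}\theta-\frac\theta2\Bigr)
 =\frac\theta2\Bigl(\phi-\frac{n-2}r-\frac12\Bigr)
 \ge\frac\theta4\ge\lambda .\qedhere
\]
\end{proof}

For the rest of the paper, $c=\lambda/(2n+4)$.

\begin{lemma}[Lyapunov bound and inner decay]\label{lem:small}
There is $\varepsilon_*>0$ such that, if $\norm{v_0}_\infty<\varepsilon_*$,
then $\norm{v(t)}_\infty\le\min\{1,C\norm{v_0}_\infty\}$ for all $t\ge0$, and
\begin{equation}\label{eq:inner}
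 |v(t,x)|\le Ce^{-c\tau}\qquad\text{for }r\le c\tau .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\varepsilon=\norm{v_0}_\infty>0$. Let $N_0=\lambda/(4C_1)<1$,
and let $T$ be any time for which $N:=N(T)\le N_0$. We work on $[0,T]$, with
constants independent of $T$.

Away from $t=0$, both $v$ and $\nabla v$ are bounded. So $p$ is bounded in
$H_0^1$, and $p_t$ is bounded in $H^{-1}$ by \eqref{eq:p}. We may therefore test
\eqref{eq:p} with $p$. Lemma~\ref{lem:gap} and \eqref{eq:grad} give
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\norm p_2^2+\lambda\norm p_2^2
 \le\frac\lambda4(1+t^{-1/2})\norm p_2^2 .
\]
As $s\in L^2$, the function $p$ is continuous in $L^2$ up to $t=0$, and
$\norm{p(0)}_2\le C\varepsilon$. Thus
$\norm{p(t)}_2^2\le C\varepsilon^2e^{-\lambda t}$.

Put $m=N^{n/(n+2)}\varepsilon^{2/(n+2)}$, so that $m\ge\varepsilon$. We claim
that
\begin{equation}\label{eq:innerm}
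 |v(t,x)|\le Cme^{-c\tau}\qquad\text{for }r\le c\tau .
\end{equation}
For $t\le1$ this follows from $\norm{v(t)}_\infty\le e^{Ct}\varepsilon$. For
$t\ge1$, the extension of $v(t)$ by zero has Lipschitz constant at most
$2C_1N$. If $d=|v(t,x)|$, then $|v(t)|\ge d/2$ on the ball about $x$ of radius
$d/(4C_1N)\le1$. On that ball $s\ge C^{-1}e^{-ct}$, whence
\[
 d^{\,n+2}N^{-n}\le Ce^{2ct}\norm{p(t)}_2^2\le C\varepsilon^2e^{-\lambda t/2}.
\]
This is \eqref{eq:innerm}.

Splitting $\Omega$ at $r=c\tau$, we obtain
\[
 \norm{r^{-2}v(t)}_\infty\le Cme^{-c\tau}+(c\tau)^{-2}\norm{v(t)}_\infty .
\]
Both $e^{-c\tau}$ and $\tau^{-2}$ are integrable in time. Hence
\eqref{eq:growth} and Gronwall's inequality give $N\le Cm$, that is,
$N\le C_2\varepsilon$ for some $C_2\ge1$. Take $\varepsilon_*=N_0/C_2$. The
continuous function $N(T)$ starts below $N_0$ and can never equal $N_0$, so the
preceding estimates hold for all $T$.
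\end{proof}

\section{A Galilean estimate and logistic fronts}\label{sec:far}

In this section $\norm{v_0}_\infty<\varepsilon_*$ and $0<\alpha<1/2$. Let
$\delta\in(0,1]$ and $R$ be any numbers such that
\begin{equation}\label{eq:tail}
 R\ge\max\{1,\log(1/\delta)\},\qquad
 |v_0(x)|\le\delta\quad\text{for }r\ge R,
\end{equation}
and put
\[
 \eta(t)=\sqrt\delta+R\,\tau^{-\alpha}.
\]
No constant below depends on $\delta$ or $R$.

\begin{lemma}[The fan bound]\label{lem:fan}
On $[0,\infty)\times\overline\Omega$ we have $|v|\le|y|/\tau+C\eta$.
\end{lemma}

\begin{proof}
Since $\tau u-x=\tau v+(\tau\phi-r)\omega$, the function
$q=v\cdot(\tau u-x)$ can be written as
\begin{equation}\label{eq:q}
 q=\tau|v|^2+(\tau\phi-r)a .
\end{equation}
Now $\LL(\tau u-x)=u-u=0$ and $\LL v=-(\nabla w)v$. The product rule,
\eqref{eq:bounds} and $|v|\le1$ therefore give
\begin{align*}
 \LL q&=-\tau\,v\cdot(\nabla w)v-(\tau\phi-r)\phi'a
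 -2\tau|\nabla v|^2-2\nabla v:(\tau\nabla w-I)\\
 &\le\frac{C(\tau+r)}{r^2}+\frac{|\tau\nabla w-I|^2}{2\tau}.
\end{align*}
In particular, $\LL q\le C/\tau$ for $r\ge c\tau$.

We also have $q\le|v|(C\tau+r)$. Hence $q\le\delta r+CR$ at $t=0$ by
\eqref{eq:tail}, and $q\le C$ for $r\le c\tau$ by \eqref{eq:inner}.
Furthermore, $q=0$ on $\partial\Omega$, and $q\le\delta r$ for large $r$,
uniformly on bounded time intervals. Set
\[
 g=q-\delta(r+C_3\tau)-C_3(R+\log\tau).
\]
If $C_3$ is large, then $\LL(r+C_3\tau)=C_3+\phi+a-(n-1)/r\ge0$, and $g$ can be
positive only where $t>0$, $x\in\Omega$ and $r>c\tau$. There $\LL g\le0$. By
Lemma~\ref{lem:max}, $g\le0$.

For $c\tau\le r\le2\tau$ we have $|\tau\phi-r|\le|y|+C$, so \eqref{eq:q} and
$g\le0$ yield
\[
 |v|^2\le\frac{|y|}\tau|v|+C\Bigl(\delta+\frac{R+\log\tau}\tau\Bigr)
 \le\frac{|y|}\tau|v|+C\eta^2 .
\]
This proves the lemma in that range. For $r\le c\tau$ it follows from
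\eqref{eq:inner}, and for $r\ge2\tau$ from $|v|\le1$.
\end{proof}

\begin{lemma}[Comparison with two fronts]\label{lem:front}
For all $t\ge0$ we have $\norm{v(t)}_\infty\le C\eta(t)$.
\end{lemma}

\begin{proof}
Let $A=C_0/c^2$ and $\rho=e^{A/\tau}|v|$. By \eqref{eq:kato}, $\LL\rho\le0$
wherever $r\ge c\tau$ and $v\ne0$. Since $\rho\le|v|+C/\tau$,
Lemma~\ref{lem:fan} gives
\begin{equation}\label{eq:rho}
 |a|\le|v|\le\rho\le|y|/\tau+C\eta .
\end{equation}
Let $\sigma(\xi)=1/(1+e^\xi)$. Because $\alpha<1/2$, we can fix $\beta$ and
$L>0$, depending only on $\alpha$, with
\[
 \frac1{1-\alpha}<\beta<2\sigma(-L).
\]
Let $\Gamma\ge1$ be a large constant, on which the constants $C$ in this proof
do not depend, and define
\[
 k(t)=\Gamma\eta(t),\qquad \xi=k\,(|y|-\beta k\tau),\qquad
 B=e^A\delta+2k\sigma(\xi).
\]
From the definition of $\eta$,
\begin{equation}\label{eq:k}
 k^2\tau\ge\Gamma^2,\qquad 0\le-k'\le\frac{\alpha k}\tau,\qquad
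 \max\Bigl\{\delta,\frac1\tau,\frac1{k\tau}\Bigr\}\le\eta .
\end{equation}
We show that $g=\rho-B$ satisfies the hypotheses of Lemma~\ref{lem:max} on
every interval $[0,T]$.

\emph{Step 1: the set where $g>0$.} On this set $|v|>\delta$, so the set is
bounded and does not meet $\partial\Omega$. Take a point in it. If
$\xi\le-L$, then $|y|\le\beta k\tau$, and for large $\Gamma$ we would get
\[
 \rho\le(\beta+C/\Gamma)k\le2\sigma(-L)k\le B
\]
from \eqref{eq:rho}. Hence $\xi>-L$. As $\beta>1$, it follows for large
$\Gamma$ that
\[
 |y|>(\beta-L/\Gamma^2)k\tau\ge k\tau .
\]
If $t=0$, this gives $|r-1|>R\ge1$, so $r>R$ and $|v|\le\delta$, which is
false. If $r\le c\tau$, then $|y|<\tau$, so $k<1$ and
$\tau\ge\tau^\alpha>\Gamma R$. For large $\Gamma$, \eqref{eq:inner} and
\eqref{eq:tail} then give $|v|\le Ce^{-c\Gamma R}\le e^{-R}\le\delta$, which is
again false. Thus at every point where $g>0$,
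\[
 t>0,\qquad r>c\tau,\qquad v\ne0,\qquad y\ne0,\qquad \xi>-L .
\]
In particular, $g$ is $C^{1,2}$ there and $\LL\rho\le0$.

\emph{Step 2: the differential inequality.} At such a point write
$\sigma=\sigma(\xi)$ and $P=2k^2\sigma(1-\sigma)$. Using
$\sigma'=-\sigma(1-\sigma)$ and $(\partial_t+\partial_r)|y|=0$, we find
$|B_r|=P$, $B_{rr}=k(1-2\sigma)P$, and
\[
 B_t+B_r=P\Bigl[\beta(k\tau)'+\frac{k'}{k^2}\bigl(1+e^{-\xi}-\xi\bigr)\Bigr]
 \ge P\bigl[\beta(1-\alpha)k-C\eta\bigr].
\]
The inequality comes from \eqref{eq:k} and $1+e^{-\xi}-\xi\le1+e^L+L$. Next,
\[
 \LL B=(B_t+B_r)+\Bigl(\phi-1-\frac{n-1}r+a\Bigr)B_r-B_{rr}.
\]
Here $|\phi-1-(n-1)/r|\le C/\tau\le C\eta$, and
$|a|\le\rho=g+e^A\delta+2k\sigma$. Therefore
\begin{align*}
 \LL B&\ge P\bigl[\beta(1-\alpha)k-2k\sigma-k(1-2\sigma)-C\eta-g\bigr]\\
 &=P\bigl[(\beta(1-\alpha)-1)\Gamma\eta-C\eta-g\bigr]\ge-Pg
\end{align*}
for large $\Gamma$, because $\beta(1-\alpha)>1$. So
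$\LL g\le Pg\le k(0)^2g$.

All the conditions on $\Gamma$ involve only $n$, $r_0$ and $\alpha$. With
$\Gamma$ fixed accordingly, Lemma~\ref{lem:max} gives
$|v|\le\rho\le B\le(e^A+2\Gamma)\eta$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(i) is contained in Lemmas~\ref{lem:global} and~\ref{lem:small}.

For~(ii), let $\delta\in(0,1]$. Since $v_0$ tends to zero at infinity, some $R$
satisfies \eqref{eq:tail}. Lemma~\ref{lem:front} with $\alpha=1/4$ gives
$\limsup_{t\to\infty}\norm{v(t)}_\infty\le C\sqrt\delta$, and $\delta$ is
arbitrary.

For~(iii), choose $\alpha'\in(\alpha,1/2)$ and fix $t\ge0$. Condition
\eqref{eq:tail} holds with $\delta=(1+t)^{-1}$ and $R=1+R_1+\log(1+t)$.
Lemma~\ref{lem:front}, used with the exponent $\alpha'$ at this time $t$, gives
\[
 \norm{v(t)}_\infty
 \le C\bigl(\tau^{-1/2}+(1+R_1+\log\tau)\,\tau^{-\alpha'}\bigr)
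 \le C_\alpha(1+R_1)\,\tau^{-\alpha}.
\]
Undoing the normalization $b=\mu=1$ changes only the constants.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Burgers}
J. M. Burgers, A mathematical model illustrating the theory of turbulence,
\emph{Adv. Appl. Mech.} \textbf{1} (1948), 171--199.

\bibitem{Hopf}
E. Hopf, The partial differential equation $u_t+uu_x=\mu u_{xx}$,
\emph{Commun. Pure Appl. Math.} \textbf{3} (1950), 201--230.

\bibitem{Cole}
J. D. Cole, On a quasi-linear parabolic equation occurring in aerodynamics,
\emph{Quart. Appl. Math.} \textbf{9} (1951), 225--236.

\bibitem{Unterberger}
J. Unterberger, Global existence for strong solutions of viscous Burgers
equation. (1) The bounded case, \emph{Control Cybernet.} \textbf{46} (2017),
no.~2; arXiv:1503.05145.

\bibitem{Hashimoto2014}
I. Hashimoto, Asymptotic behavior of radially symmetric solutions for the
Burgers equation in several space dimensions, \emph{Nonlinear Anal.}
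\textbf{100} (2014), 43--58.

\bibitem{HashimotoMatsumura}
I. Hashimoto and A. Matsumura, Asymptotic behavior toward nonlinear waves for
radially symmetric solutions of the multi-dimensional Burgers equation,
\emph{J. Differential Equations} \textbf{266} (2019), 2805--2829.

\bibitem{YangZhaoZhao}
T. Yang, H. Zhao, and Q. Zhao, Asymptotics of radially symmetric solutions for
the exterior problem of multidimensional Burgers equation (in Chinese),
\emph{Sci. Sin. Math.} \textbf{51} (2021), 1057--1072.

\bibitem{ZhaoZhao}
H. Zhao and Q. Zhao, Radially symmetric stationary wave for two-dimensional
Burgers equation, \emph{Discrete Contin. Dyn. Syst.} \textbf{41} (2021),
2167--2185.

\bibitem{Hashimoto2020}
I. Hashimoto, Stability of the radially symmetric stationary wave of the
Burgers equation with multi-dimensional initial perturbations in exterior
domain, \emph{Math. Nachr.} \textbf{293} (2020), 2348--2362.

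\bibitem{ZhaoNeg}
Q. Zhao, Spectral stability and nonlinear asymptotics of radial steady states
for the viscous vector Burgers equation in an exterior domain with negative far
field, arXiv:2611.34055 (2026).

\bibitem{ZhaoPos}
Q. Zhao, Nonradial asymptotic stability of radial steady states for the viscous
vector Burgers equation in an exterior domain with positive far field,
arXiv:2611.34061 (2026).

\bibitem{Witten}
E. Witten, Supersymmetry and Morse theory, \emph{J. Differential Geom.}
\textbf{17} (1982), 661--692.

\bibitem{Lax}
P. D. Lax, Hyperbolic systems of conservation laws II,
\emph{Commun. Pure Appl. Math.} \textbf{10} (1957), 537--566.

\bibitem{IlinOleinik}
A. M. Il'in and O. A. Oleinik, Asymptotic behavior of solutions of the Cauchy
problem for some quasi-linear equations for large values of the time (in
Russian), \emph{Mat. Sb. (N.S.)} \textbf{51(93)} (1960), 191--216.

\bibitem{DLMF}
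NIST Digital Library of Mathematical Functions, Sections 10.25, 10.29, 10.32
and 10.40, \url{https://dlmf.nist.gov/10}.

\bibitem{Stewart}
H. B. Stewart, Generation of analytic semigroups by strongly elliptic
operators, \emph{Trans. Amer. Math. Soc.} \textbf{199} (1974), 141--162.

\bibitem{Lunardi}
A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic
Problems}, Birkh\"auser, Basel, 1995.

\bibitem{FurutoIwabuchi}
Y. Furuto and T. Iwabuchi, Higher-order derivative estimates for the heat
equation on a smooth domain, \emph{Commun. Pure Appl. Anal.} \textbf{36}
(2026), 55--72.

\bibitem{LSU}
O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and
Quasilinear Equations of Parabolic Type}, American Mathematical Society,
Providence, RI, 1968.

\end{thebibliography}
\end{document}
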